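# Exact regularity of the complex Green operator by an index count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Khanh–Raich theorem on global regularity of the complex Green operator on abstract pseudoconvex CR manifolds. We conjugate the Kohn Laplacian by one elliptic operator of order $s$ and show that the result is Fredholm of index zero. Comparing its kernel and cokernel gives regularity in $H^s$. There is no induction on $s$ and no elliptic regularization. The required $L^2$ theory is proved as well.

## 1. The theorem

Let $M$ be a smooth compact CR manifold of hypersurface type, of dimension $2n+1\ge5$, with a Hermitian metric. Let $T$ be a global purely imaginary unit vector field orthogonal to $T^{1,0}M\oplus T^{0,1}M$. Let $\gamma$ be the 1-form that annihilates this bundle and has $\gamma(T)=1$. In a local orthonormal frame $L_1,\dots,L_n$ of $T^{1,0}M$, with dual frame $\omega_j$, write
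$$[L_j,\bar L_k]=c_{jk}T+\sum_l\big(a_{jk}^lL_l-\overline{a_{kj}^l}\,\bar L_l\big).\tag{1}$$
We assume that $M$ is *pseudoconvex-oriented*: the Levi form $\ell=(c_{jk})$ is positive semidefinite. For a smooth real function $\phi$, the Hermitian form $\mathcal L_\phi=\frac12(\partial_b\bar\partial_b-\bar\partial_b\partial_b)\phi$ has entries given by
$$2\phi_{jk}=L_j\bar L_k\phi+\bar L_kL_j\phi+\sum_l\big(a_{jk}^lL_l\phi+\overline{a_{kj}^l}\,\bar L_l\phi\big).\tag{2}$$

Fix $1\le q_0\le q\le n-q_0$. For a Hermitian form $h$, let $\mu(h)$ be the sum of its $q_0$ smallest eigenvalues. The hypotheses are as follows.

**(A)** There is a smooth real function $\lambda$ with $\mu(\mathcal L_\lambda+\ell)>0$ on $M$.

**(B)** There is a constant $K$ with the following property. For every $\epsilon>0$ there are a smooth real function $\lambda_\epsilon$ with $|\lambda_\epsilon|\le K$, a constant $A_\epsilon>0$, and a smooth purely imaginary vector field $T_\epsilon$ with $\gamma(T_\epsilon)$ nowhere zero, such that
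$$\mu(\mathcal L_{\lambda_\epsilon}+A_\epsilon\ell)\ge\frac1\epsilon|\beta_\epsilon|^2,\qquad\text{where}\quad\beta_\epsilon=\sum_j\frac{\gamma([T_\epsilon,\bar L_j])}{\gamma(T_\epsilon)}\,\bar\omega_j .$$

We write $\bar\partial$ for $\bar\partial_b$ and $\Box=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$. Let $\mathcal H$ be the space of $L^2$ harmonic $(0,q)$-forms. The complex Green operator $G=G_q$ inverts $\Box$ on $\mathcal H^\perp$ and vanishes on $\mathcal H$.

**Theorem.** *Assume* (A) *and* (B). *Then $\mathcal H$ is finite dimensional and consists of smooth forms, and $G$ exists. The operators*
$$G,\quad\bar\partial G,\quad\bar\partial^*G,\quad G\bar\partial,\quad G\bar\partial^*,\quad\bar\partial^*G^2\bar\partial,\quad\bar\partial G^2\bar\partial^*,$$
$$I-\bar\partial^*\bar\partial G,\quad I-\bar\partial\bar\partial^*G,\quad I-\bar\partial^*G\bar\partial,\quad I-\bar\partial G\bar\partial^*$$
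*are bounded on $H^s$ for every real $s\ge0$, and hence preserve $C^\infty$. If $q_0=1$, the same holds for $G_0=\bar\partial^*G_1^2\bar\partial$, $G_n=\bar\partial G_{n-1}^2\bar\partial^*$, $\bar\partial G_0$ and $\bar\partial^*G_n$.*

This contains Theorem 1.1 of Khanh and Raich [KR]. Their inequality $\langle h\lrcorner u,\bar u\rangle\ge m|u|^2$ on $(0,q_0)$-forms means $\mu(h)\ge m$, and their $d\gamma$ acts as $\ell$. Thus (A) is their (strict) CR plurisubharmonicity.

Their second hypothesis is (B) with $\alpha_\epsilon=-\mathrm{Lie}_{T_\epsilon}\gamma$ in place of $\beta_\epsilon$, together with uniform bounds $0<c_1\le|\gamma(T_\epsilon)|\le c_2$. Since $\alpha_\epsilon(\bar L_j)=\gamma([T_\epsilon,\bar L_j])$, we then have $|\alpha_\epsilon|\ge c_1|\beta_\epsilon|$. So (B) follows after rescaling $\epsilon$.

### Previous work

Boas and Straube [BS] proved Sobolev estimates for $G$ on boundaries with a plurisubharmonic defining function. Compactness of $G$ under conditions of type (P) is due to Raich–Straube [RS], Raich [R], Straube [S2] and Khanh–Pinton–Zampieri [KPZ]. Straube and Zeytuncu [SZ] treated embedded manifolds on which $-\mathrm{Lie}_T\gamma$ is exact on the Levi null space. The hypothesis of [KR], modelled on Straube's condition for domains [S1], unifies these approaches for $n\ge 2$. More recently, Gupta and Straube [GS] proved regularity under a different hypothesis, namely Diederich–Fornæss index one and comparable Levi eigenvalues.

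The only proof of the Khanh–Raich theorem that I know is the original one. It uses dilated microlocal cutoffs and the sharp Gårding inequality for systems. It imports the weighted theory of Nicoara [N] and Harrington–Raich [HR], as well as a Hodge-$*$ argument. It then proves a priori estimates by induction on $s$, converts them into regularity by elliptic regularization, and estimates $G\bar\partial$ and $G\bar\partial^*$ separately.

### What is new

The main simplification is the dimension count (13). It replaces the Sobolev a priori estimates, the induction and the regularization. It treats $G$, $G\bar\partial$ and $G\bar\partial^*$ together, and it also proves that harmonic forms are smooth.

The count needs estimates only in $L^2$ and only modulo compact errors. Both of the estimates it needs follow from one lemma, without dilated cutoffs, sharp Gårding or Hodge duality. No estimate from the CR literature is assumed. As a by-product, the uniform bounds on $\gamma(T_\epsilon)$ are unnecessary once $\alpha_\epsilon$ is normalized as in (B).

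Several ingredients are borrowed:

- Opposite weights on the two halves of the characteristic set come from Kohn [K1] and Nicoara [N].
- The square root in Lemma 3 follows Kohn [K2].
- Exponentiating a bounded weight is Catlin's device [C].
- Conjugation by elliptic operators appears in Christ's analysis of global regularity [Ch].
- Deducing regularity from an equality of indices is a familiar device in Fredholm theory.

## 2. Preliminaries

Besides elementary Hilbert space theory, we use three textbook facts.

**(F1) Symbol calculus** [H2, §§18.1, 19.2]. Let $\Psi^m$ denote the classical pseudodifferential operators of order $m$ on $\bigoplus_r\Lambda^{0,r}$, and $\sigma$ the principal symbol. A vector field $Y$ has symbol $i\xi(Y)$.

- Every smooth homogeneous symbol occurs, $\sigma$ respects products and adjoints, and its kernel on $\Psi^m$ is $\Psi^{m-1}$.
- Local full symbols compose as $ab-i\,\partial_\xi a\cdot\partial_xb$, up to terms two orders below the top.
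- Operators in $\Psi^m$ map $H^s$ to $H^{s-m}$. Those of negative order are compact on $L^2$.
- An elliptic operator has a parametrix and a finite dimensional smooth kernel. If it is formally self-adjoint and injective, it has an inverse in $\Psi^{-m}$.

**(F2) Friedrichs' lemma** [H1, §1.2]. For a first order differential operator on $M$, smooth sections are dense in the maximal $L^2$ domain, in the graph norm.

**(F3) Weyl's criterion.** A bounded operator between Hilbert spaces has finite dimensional kernel and closed range if and only if it sends no weakly null sequence of unit vectors to a sequence tending to zero in norm.

Put
$$D=\bar\partial+\bar\partial^*,\qquad V=\{u\in L^2_{0,q}:Du\in L^2\},\qquad\|u\|_V^2=\|u\|^2+\|Du\|^2 .$$
Then $D^2=\Box$. By (F2), $V=\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$ and smooth forms are dense in $V$.

A *null sequence* is a sequence $u$ tending weakly to $0$ in $V$. We suppress its index. Limits and terms $o(1)$ refer to this index, with all other data fixed.

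Let $E(\theta)$ be exterior multiplication by a $(0,1)$-form $\theta$, and let $E_j=E(\bar\omega_j)$. Locally, with vector fields acting on coefficients,
$$\bar\partial=\sum_jE_j\bar L_j+(\text{order }0),\qquad E_j^*E_k+E_kE_j^*=\delta_{jk}.\tag{3}$$
Hence $\sigma(D)^2=\sum_j|\xi(\bar L_j)|^2$. So $\sigma(D)$ is invertible outside the set
$$\Sigma=\{\xi\in T^*M\setminus0:\ \xi(\bar L_j)=0\text{ for all }j\}.$$
The real symbol $\tau=\sigma(T)$ splits $\Sigma$ into the two halves $\Sigma^\pm=\Sigma\cap\{\pm\tau>0\}$.

Call an operator *scalar* if it preserves the degree of forms and its principal symbol is a real function times the identity. Commutators with scalar operators drop one order, so scalar operators of order $0$ are bounded on $V$. Fix scalar operators $P_\pm\in\Psi^0$ with $P_++P_-=I$ and $\sigma(P_\pm)=0$ near $\Sigma^\mp$.

**Lemma 1.** *Let $u$ be a null sequence.*

(a) *If $B\in\Psi^m$ with $m<1$, and $\sigma(B)=0$ near $\Sigma$, then $\|Bu\|\to0$.*

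(b) *If $B\in\Psi^0$, $\rho\in C^\infty(M)$, and the operator norm of $\sigma(B)$ satisfies $|\sigma(B)|^2\le\rho$ on $\Sigma$, then $\|Bu\|^2\le(\rho u,u)+o(1)$.*

*Proof.* (a) Dividing $\sigma(B)$ by $\sigma(D)$ gives $B=B'D+B''$ with $B',B''\in\Psi^{m-1}$. Both are compact on $L^2$.

(b) Let $\delta>0$. Choose a scalar $Y\in\Psi^0$ whose symbol vanishes near $\Sigma$ and is so large elsewhere that $\rho+\delta-B^*B+Y^*Y$ has positive definite symbol. Taking the square root of that symbol, we can write this operator as $F^*F$ plus a compact operator. By (a),
$$\|Bu\|^2\le(\rho u,u)+\delta\|u\|^2+o(1).$$
The sequence is bounded and $\delta$ is arbitrary. ∎

We write $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. For vector fields $X,Y$ and a function $\phi$ on $M$,
$$\{\xi(X),\xi(Y)\}=\xi([X,Y]),\qquad\{\phi,\xi(Y)\}=-Y\phi .$$

**Lemma 2.** (a) *If $P$ is scalar with symbol $p$, then $\sigma([P,\bar\partial])=\sum_j\{p,\xi(\bar L_j)\}E_j$ on $\Sigma$.*

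(b) *Every smooth function $w>0$ on $T^*M\setminus0$, homogeneous of degree $s$, is the symbol of an invertible, formally self-adjoint, scalar operator $W\in\Psi^s$. The operators $W^{\pm1}\bar\partial W^{\mp1}-\bar\partial$ have order $0$, and their symbols on $\Sigma$ are $\pm\sum_j\{\log w,\xi(\bar L_j)\}E_j$.*

*Proof.* Part (a) is the composition formula. The lower order symbol of $P$ does not contribute, because $\sigma(\bar\partial)=0$ on $\Sigma$.

For (b), take a scalar $F$ with symbol $\sqrt w$. Let $W$ be $F^*F$ plus the orthogonal projection onto $\ker F$. It is invertible by (F1). Now apply (a) to $W^{\pm1}\bar\partial W^{\mp1}-\bar\partial=[W^{\pm1},\bar\partial]W^{\mp1}$. ∎

## 3. The basic estimate

A Hermitian form $h$ acts on $(0,q)$-forms in two ways:
$$h^+=\sum h_{jk}E_kE_j^*,\qquad h^-=\sum h_{jk}E_j^*E_k=\operatorname{tr}h-h^+ .$$
The eigenvalues of $h^+$ are the sums of $q$ eigenvalues of $h$, and those of $h^-$ are the sums of $n-q$ eigenvalues. Since both $q$ and $n-q$ are at least $q_0$,
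$$\mu(h)\ge0\quad\Longrightarrow\quad h^\pm\ge\mu(h).\tag{4}$$

For smooth real $\phi$ put
$$\bar\partial_\phi=\bar\partial+E(\bar\partial\phi),\qquad D_\phi=\bar\partial_\phi+\bar\partial_\phi^* .$$
All norms and adjoints are unweighted.

**Lemma 3.** *There is a constant $C_0>0$ with the following property. Let $u$ be a null sequence, let $P\in\Psi^0$ be scalar with $\sigma(P)=0$ near $\Sigma^\mp$, and put $v=Pu$. Then $\|\ell^\pm v\|\to0$, and for every smooth real $\phi$,*
$$(\mathcal L_\phi^\pm v,v)\le C_0\big(\|D_{\pm\phi}v\|^2+\|v\|^2\big)+o(1).\tag{5}$$

*Proof.* Fix the sign. Constants $C$ in this proof do not depend on $\phi$ or $P$.

First let $v$ be any smooth $(0,q)$-form supported in one of finitely many fixed frame patches. Put $Z_j=\bar L_j\pm(\bar L_j\phi)$. Then $Z_j^*=-L_j\pm(L_j\phi)+r_j$, with functions $r_j$ independent of $\phi$. By (3),
$$Q:=\Big\|\sum E_jZ_jv\Big\|^2+\Big\|\sum E_j^*Z_j^*v\Big\|^2\le2\|D_{\pm\phi}v\|^2+C\|v\|^2 .$$
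Integration by parts and (3) give two expressions for $Q$:
$$\begin{aligned}Q&=\sum_j\|Z_jv\|^2+\sum_{j,k}\big(E_kE_j^*[Z_k,Z_j^*]v,v\big)\\&=\sum_j\|Z_j^*v\|^2-\sum_{j,k}\big(E_j^*E_k[Z_k,Z_j^*]v,v\big).\end{aligned}$$
By (1) and (2),
$$[Z_k,Z_j^*]=c_{jk}T\pm2\phi_{jk}-\sum_l\big(a_{jk}^lZ_l^*+\overline{a_{kj}^l}\,Z_l\big)+r_{jk},$$
with functions $r_{jk}$ independent of $\phi$.

Use the first expression for the sign $+$ and the second for the sign $-$. The terms coming from the sum over $l$ can be integrated by parts, so each is at most
$$C\|v\|\big(\|v\|+\min(\|Z_lv\|,\|Z_l^*v\|)\big).$$
They are therefore absorbed by the sum of squares, at the cost of $C\|v\|^2$. This gives
$$\operatorname{Re}(\pm\ell^\pm Tv,v)+2(\mathcal L_\phi^\pm v,v)\le C\big(\|D_{\pm\phi}v\|^2+\|v\|^2\big).$$

For general smooth $v$, apply this to $\chi_iv$ and sum, where $\sum\chi_i^2=1$ is a fixed partition of unity. The commutators $[D_{\pm\phi},\chi_i]$ do not depend on $\phi$. So the same inequality holds globally, with $\pm\ell^\pm T$ replaced by a fixed first order operator $\Theta$ with symbol $\pm\tau\ell^\pm$.

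Since $\pm\tau>0$ on $\Sigma^\pm$, there is a real symbol $\nu$ of degree $\frac12$ that vanishes near $\Sigma^\pm$ and satisfies $\nu^2\pm\tau>0$ everywhere. Let $N,R\in\Psi^{1/2}$ be scalar with symbols $\nu$ and $\sqrt{\nu^2\pm\tau}$. Then $R$ is elliptic, and
$$\Theta=R^*\ell^\pm R-N^*\ell^\pm N\pmod{\Psi^0}.$$
Consequently
$$(\ell^\pm Rv,Rv)+2(\mathcal L_\phi^\pm v,v)\le C\big(\|D_{\pm\phi}v\|^2+\|v\|^2+\|Nv\|^2\big).\tag{6}$$

Now take $v=Pu$. By density we may assume that the forms $u$ are smooth. The symbol of $NP$ vanishes near all of $\Sigma$, so $\|Nv\|\to0$ by Lemma 1(a). Since $\ell^\pm\ge0$, (6) gives (5).

Finally, (6) with $\phi=0$ and the inequality $(\ell^\pm)^2\le C\ell^\pm$ show that $\ell^\pm Rv$ is bounded in $L^2$. So is $R\ell^\pm v$, because $[R,\ell^\pm]$ has order $-\frac12$. Thus $\ell^\pm v$ is bounded in $H^{1/2}$ and weakly null. It tends to $0$ in $L^2$ by Rellich's lemma. ∎

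## 4. Consequences of the two hypotheses

Let $\Pi$ be the $L^2$-orthogonal projection onto $\mathcal H=\ker(D|_V)$.

**Proposition 4.** *Under* (A), *$\mathcal H$ is finite dimensional and there is $c>0$ with*
$$c\|u\|_V^2\le\|Du\|^2+\|\Pi u\|^2,\qquad u\in V.\tag{7}$$

*Proof.* By the open mapping theorem, it suffices to show that $D:V\to L^2$ has finite dimensional kernel and closed range. We first prove this for a conjugated complex.

Choose $t$ with $t\,\mu(\mathcal L_\lambda+\ell)\ge C_0+1$. Take $W\in\Psi^0$ from Lemma 2, with $w=e^{\mp t\lambda}$ near $\Sigma^\pm$. Put $d=W\bar\partial W^{-1}$ and $\tilde D=d+d^*$. By Lemma 2(b), $\tilde D-D_{\pm t\lambda}$ has order $0$ and its symbol vanishes on $\Sigma^\pm$. By Lemma 2(a) and its adjoint, the symbol of $[D_{\pm t\lambda},P_\pm]\in\Psi^0$ vanishes on $\Sigma$. Hence the operator
$$D_{\pm t\lambda}P_\pm-P_\pm\tilde D=[D_{\pm t\lambda},P_\pm]+P_\pm(D_{\pm t\lambda}-\tilde D)$$
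has order $0$ and its symbol vanishes on all of $\Sigma$.

Let $u$ be a null sequence with $\|\tilde Du\|\to0$, and put $v=P_\pm u$. Lemma 1(b) with $\rho=0$ gives $\|D_{\pm t\lambda}v\|\to0$. By (4) and Lemma 3,
$$(C_0+1)\|v\|^2\le t\big((\mathcal L_\lambda+\ell)^\pm v,v\big)\le C_0\|v\|^2+o(1).$$
So $\|P_\pm u\|\to0$ for both signs. Hence $\|u\|\to0$, and then $\|u\|_V\to0$ because $\tilde D-D$ is bounded. By (F3), $\tilde D:V\to L^2$ has finite dimensional kernel and closed range.

To return to $D$ we use a standard observation (compare [H1, §1.1]). Let $d$ be any complex of closed, densely defined operators. In degree $q$, the operator $d+d^*$ has kernel $\ker d_q\cap(\operatorname{ran}d_{q-1})^\perp$ and range $\operatorname{ran}d_q\oplus\operatorname{ran}d_{q-1}^*$. So it has finite dimensional kernel and closed range exactly when $d_{q-1}$ and $d_q$ have closed range and $\ker d_q/\operatorname{ran}d_{q-1}$ is finite dimensional. These conditions are unchanged under conjugation by the $L^2$-isomorphism $W$. They therefore hold for $\bar\partial$. ∎

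Let $f_0,f_1,f_2\in L^2$ have degrees $q,q-1,q+1$. By (7) and the Riesz theorem, there is a unique $y\in V\cap\mathcal H^\perp$ with
$$(Dy,D\psi)=(f_0-\Pi f_0,\psi)+(f_1+f_2,D\psi)\qquad\text{for all }\psi\in V.\tag{8}$$
This is the weak form of $\Box y=f_0-\Pi f_0+\bar\partial f_1+\bar\partial^*f_2$. Thus $G$ exists, the operators $G$, $G\bar\partial$, $G\bar\partial^*$ are bounded from $L^2$ to $V$, and
$$y=Gf_0+G\bar\partial f_1+G\bar\partial^*f_2 .$$

**Proposition 5.** *Under* (B), *there is $C_1$, independent of $\epsilon$, such that every null sequence $u$ satisfies*
$$(|\beta_\epsilon|^2u,u)\le C_1\epsilon\|u\|_V^2+o(1).\tag{9}$$

*Proof.* Put $\phi=e^{\lambda_\epsilon-K}/(8C_0)$, so that $e^{-2K}\le8C_0\phi\le1$. Let $g$ be the nonnegative Hermitian form with entries $g_{jk}=(L_j\lambda_\epsilon)(\bar L_k\lambda_\epsilon)$. By (2),
$$\mathcal L_\phi=\phi\,(\mathcal L_{\lambda_\epsilon}+g).$$
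For $v_\pm=e^{-\phi}P_\pm u$, the product rule gives
$$D_\phi v_+=e^{-\phi}DP_+u+2E(\bar\partial\phi)^*v_+,\qquad D_{-\phi}v_-=e^{-\phi}DP_-u-2E(\bar\partial\phi)v_- .$$
In each formula the last term has squared norm $4(\phi^2g^\pm v_\pm,v_\pm)$. Since $8C_0\phi\le1$,
$$C_0\|D_{\pm\phi}v_\pm\|^2\le C\|u\|_V^2+(\phi g^\pm v_\pm,v_\pm),$$
with $C$ independent of $\epsilon$.

Apply Lemma 3 with $P=e^{-\phi}P_\pm$. The terms containing $g$ cancel, and $A_\epsilon\|\ell^\pm v_\pm\|\to0$. With (B) and (4) we obtain
$$\frac1\epsilon\big(\phi|\beta_\epsilon|^2v_\pm,v_\pm\big)\le\big(\phi(\mathcal L_{\lambda_\epsilon}+A_\epsilon\ell)^\pm v_\pm,v_\pm\big)\le C\|u\|_V^2+o(1).$$
Now use $u=e^\phi(v_++v_-)$ and the uniform upper and lower bounds on $\phi$. ∎

## 5. Proof of the theorem

Fix a real number $s\ge0$. Then fix $\epsilon>0$ so small that $\eta=s\sqrt{C_1\epsilon}$ satisfies $2\eta+\eta^2\le c/2$, with $c$ as in (7).

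**Step 1. A Fredholm operator of index zero.** The vector field $X=iT_\epsilon$ is real, and $\xi(X)\ne0$ on $\Sigma$. Take $W\in\Psi^s$ from Lemma 2, with $w=|\xi(X)|^s$ near $\Sigma$. Put
$$J=W^{-1},\qquad D'=WDJ,\qquad D''=JDW.$$
On $\Sigma$ the covector $\xi$ is a multiple of $\gamma$, so there
$$\sum_j\{\log w,\xi(\bar L_j)\}E_j=s\sum_j\frac{\xi([X,\bar L_j])}{\xi(X)}E_j=sE(\beta_\epsilon).$$
By Lemma 2(b) and its adjoint, $D'-D$ and $D''-D$ have order $0$. Their symbols on $\Sigma$ are $\pm s\big(E(\beta_\epsilon)-E(\beta_\epsilon)^*\big)$, which have norm $s|\beta_\epsilon|$ by (3).

Let $u$ be a null sequence with $\|u\|_V=1$. By Lemma 1(b) and (9),
$$\|(D'-D)u\|\le\eta+o(1),\qquad\|(D''-D)u\|\le\eta+o(1).\tag{10}$$
Define a bounded operator $S$ on $V$ by
$$(Su,v)_V=(D'u,D''v).$$
It is the weak form of $W\Box W^{-1}$. Since $\Pi$ has finite rank, (7) gives $c-o(1)\le\|Du\|^2\le1$. With (10), every null sequence of unit vectors therefore satisfies
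$$\operatorname{Re}(Su,u)_V\ge c-2\eta-\eta^2-o(1)\ge c/2-o(1).\tag{11}$$

Let $S^*$ be the adjoint of $S$ in $V$. The spectral subspace of $\frac12(S+S^*)$ for $(-\infty,c/4]$ is finite dimensional, since an infinite orthonormal sequence in it would contradict (11). Adding a large multiple of the projection onto this subspace makes $S$ coercive, hence invertible by the Lax–Milgram lemma. So $S$ is Fredholm of index zero.

**Step 2. The count.** We have $DJ=JD'$ and $D''J=JD$. The first identity shows that $J$ maps $V$ injectively into
$$V^s:=\{y\in H^s_{0,q}:Dy\in H^s\}\subset V.$$
Since $J$ is bounded and self-adjoint on $L^2$, the two identities give
$$(Su,J\psi)_V=(D'u,JD\psi)=(DJu,D\psi),\qquad u,\psi\in V.\tag{12}$$

Taking $\psi\in\mathcal H$ in (12) shows that $J\mathcal H\subset\ker S^*$. Taking $u\in\ker S$ and $\psi=Ju$ shows that $J(\ker S)\subset\mathcal H\cap H^s$. Therefore
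$$\boxed{\ \dim\mathcal H\le\dim\ker S^*=\dim\ker S\le\dim(\mathcal H\cap H^s)\le\dim\mathcal H.\ }\tag{13}$$
Equality holds throughout. Hence
$$\mathcal H\subset H^s\qquad\text{and}\qquad\ker S^*=J\mathcal H.$$

**Step 3. Regularity of the solution.** Suppose that $f_0,f_1,f_2$ in (8) belong to $H^s$. Then $\Pi f_0\in H^s$ by Step 2, so
$$\Phi(v)=\big(W(f_0-\Pi f_0),v\big)+\big(W(f_1+f_2),D''v\big)$$
is a bounded antilinear functional on $V$. For $\psi\in V$, the value $\Phi(J\psi)$ is exactly the right side of (8). In particular $\Phi$ vanishes on $J\mathcal H=\ker S^*$.

Since $S$ has closed range, there is $u\in V$ with $(Su,v)_V=\Phi(v)$ for all $v\in V$. By (12), $Ju$ satisfies (8). The solution orthogonal to $\mathcal H$ is therefore
$$y=Ju-\Pi Ju\in V^s.$$
So $G$, $G\bar\partial$ and $G\bar\partial^*$ map $H^s$ into $V^s$, and they do so boundedly by the closed graph theorem. The forms $\bar\partial y$ and $\bar\partial^*y$ are the two components of $Dy$. Hence
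$$G,\quad\bar\partial G,\quad\bar\partial^*G,\quad G\bar\partial,\quad G\bar\partial^*,\quad\bar\partial^*G\bar\partial,\quad\bar\partial G\bar\partial^*$$
are bounded on $H^s$.

**Step 4. The remaining operators.** Let $f\in H^s_{0,q}$ and put $z=DGf$. Then $z\in H^s$ and $Dz=f-\Pi f\in H^s$. Since $[D,W]$ has order $s$, both $Wz$ and $DWz$ lie in $L^2$.

Because $\bar\partial^2=0$, every smooth form $\psi$, of any mixture of degrees, satisfies $\|\bar\partial\psi\|\le\|D\psi\|$. So (F2) gives $\bar\partial Wz\in L^2$. Then
$$W\bar\partial z=\bar\partial Wz+[W,\bar\partial]z\in L^2,$$
which says that $\bar\partial\bar\partial^*Gf=\bar\partial z\in H^s$. By the closed graph theorem, $\bar\partial\bar\partial^*G$ is bounded on $H^s$. So is $\bar\partial^*\bar\partial G=I-\Pi-\bar\partial\bar\partial^*G$.

The other operators are products of those already treated:
$$\bar\partial^*G^2\bar\partial=(\bar\partial^*G)(G\bar\partial),\qquad\bar\partial G^2\bar\partial^*=(\bar\partial G)(G\bar\partial^*).$$
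If $q_0=1$, we may take $q=1$ and $q=n-1$. These products are then $G_0$ and $G_n$ respectively, and
$$\bar\partial G_0=(\bar\partial\bar\partial^*G_1)(G_1\bar\partial),\qquad\bar\partial^*G_n=(\bar\partial^*\bar\partial G_{n-1})(G_{n-1}\bar\partial^*).$$

Since $s\ge0$ was arbitrary, the Sobolev embedding theorem shows that $\mathcal H\subset C^\infty$ and that all the listed operators preserve $C^\infty$. ∎
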